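# Uniqueness of Clinching in Multi-unit Auctions with Budgets

Claude

*Autonomous unpublished manuscript*

## Abstract

When buyers have known budgets, the adaptive clinching auction of Dobzinski, Lavi and Nisan sells identical units truthfully and Pareto efficiently. They proved that for two buyers no other auction does so, and left the general case open. We prove uniqueness for any number of buyers and units, and more generally under any polymatroid constraint. For divisible goods we show that every polytope of feasible allocations admits at most one such auction, up to ties. We also give an existence theorem, showing that such auctions can exist for all budgets outside the class of scaled polymatroids.

## 1 Introduction

Buyers in large auctions rarely have unlimited money. Advertisers set spending limits, and bidders for spectrum arrive with fixed financing. The standard model of this situation is the multi-unit auction with budgets, in which each buyer has a value per unit and a hard limit on its payment.

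Without budgets, truthfulness and efficiency leave the seller no choice. The Vickrey–Clarke–Groves mechanism has both properties, and it is the only such mechanism in which losers pay nothing [GL77, Hol79]. With budgets it may charge more than a buyer owns. Dobzinski, Lavi and Nisan [DLN12] found a replacement when the budgets are known: an adaptive version of Ausubel's clinching auction [Aus04] is truthful and Pareto efficient. They also proved that it is the only such auction *for two buyers* with generic budgets.

Uniqueness for three or more buyers was left open. With two buyers, whatever one does not receive goes to the other. With three, a buyer might influence how the other two share the supply without changing its own outcome. This would alter their remaining budgets, and through them its own prices at other reports.

We settle the question using an idea from the work of Brânzei, Filos-Ratsikas, Miltersen and Zeng on envy-free pricing [BFMZ17, Section 4]. To identify the price of a truthful and non-wasteful mechanism, they lower the winners' reports one at a time, until all of them lie just above the candidate price. Since budgets are known, truthfulness links each profile to the next, and at such crowded profiles the mechanism has no freedom left.

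Their argument concerns a single price shared by all buyers, whereas we must handle arbitrary payments. We therefore track each buyer's utility in place of the price, and apply the lowering argument at every price level and to every group of buyers.

### 1.1 Model and Results

There are $n$ buyers. Buyer $i$ has a private value $v_i$ per unit and a known budget $B_i$. We call a deterministic mechanism *admissible* if it is truthful, individually rational and Pareto efficient, respects the budgets, and never pays a buyer.

**Main Theorem** (informal). *For any number of buyers with known budgets:*

- *With indivisible units, every admissible mechanism has the same allocation and payments as the clinching auction on every generic input. This holds for $m$ identical units and for every integer polymatroid.*
- *With divisible goods, any polytope of feasible allocations and any budgets, two admissible mechanisms agree except at ties.*

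Here generic means outside an explicit finite union of hyperplanes. Some such exception is necessary, even for two buyers (Example 1). We assume no anonymity, continuity or non-bossiness.

We also consider where admissible mechanisms exist. Goel, Mirrokni and Paes Leme [GMP15] extended clinching to polymatroids and their coordinate-wise rescalings, and gave a two-buyer polygon on which no admissible mechanism exists. This suggests that scaled polymatroids are the only environments that work for all budgets. Theorem 3 shows that they are not: for two buyers, any concave frontier joining the axes works, provided its slopes vary by a factor of at most $3/2$.

### 1.2 Related Work

The closest result is the two-buyer uniqueness theorem of [DLN12], which is the basis of their impossibility theorem for private budgets. We know of no earlier uniqueness theorem for arbitrarily many buyers in this model.

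Clinching auctions with budgets have been developed for a divisible good [DLN12, BCMX10], matching constraints [FLSS11], sponsored search [CLHS15], and divisible and indivisible polymatroids [GMP15, HS23]. These papers construct mechanisms, while our first two theorems show that there are no others. For multi-dimensional values, truthfulness and Pareto efficiency conflict even with known budgets [LM12, DHS15]. They also conflict if all buyers must face one envy-free price [BFMZ17]. A separate line of work replaces Pareto efficiency by liquid welfare [DP14, KST26].

Our existence proof obtains the two buyers' thresholds as a fixed point, an approach that Baisa [Bai20] used for two buyers with income effects. The estimate that completes the proof is the classical non-oscillation argument for delay differential inequalities [GL91].

## 2 Preliminaries

Let $N=\{1,\dots,n\}$. Buyer $i$ has a value $v_i>0$ and a budget $B_i>0$. The feasible allocations form a set $X\subseteq[0,m]^N$. We write $y(S)=\sum_{i\in S}y_i$, and $y_S$ for the vector $y$ with the coordinates outside $S$ set to zero.

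**Definition 1 (Pareto Efficiency).** An *outcome* is a pair $(x,p)\in X\times\mathbb R^N$ with $p_i\le B_i$ for all $i$. It gives utility $v_ix_i-p_i$ to buyer $i$ and $p(N)$ to the seller. It is *Pareto efficient* if no other outcome is at least as good for all of them and better for one.

**Definition 2 (Admissible Mechanism).** Fix the budgets. A *mechanism* maps each profile $v\in(0,\infty)^N$ to an outcome $(x(v),p(v))$. Let $u_i(v)=v_ix_i(v)-p_i(v)$. The mechanism is *admissible* if, for all $v$, $i$ and $s>0$:

- $u_i(v)\ge v_ix_i(s,v_{-i})-p_i(s,v_{-i})$;
- $u_i(v)\ge0$ and $p_i(v)\ge0$;
- the outcome at $v$ is Pareto efficient.

Two examples show what a uniqueness theorem has to exclude.

**Example 1 (Ties).** Take one unit and two buyers with $B_1=B_2=1$. If both values exceed $1$, sell to a fixed favorite at price $1$. Otherwise run a second-price auction. Both choices of favorite give admissible mechanisms.

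**Example 2 (Rebates).** The condition $p_i\ge0$ cannot be weakened to $p(N)\ge0$. Take one unit and $B_1<B_2<B_3$. Run a second-price auction on the numbers $\min\{v_i,B_i\}$, breaking ties toward the higher value. Now also pay buyer 3 the amount $\min\{v_1,v_2,B_1\}$. This preserves truthfulness and causes no deficit. It also preserves efficiency, because buyer 3 never loses to a buyer of lower value.

**Polymatroids.** Let $f:2^N\to\mathbb Z_+$ be monotone and submodular, with $f(\emptyset)=0$ and $f(N)=m\ge1$. Its *integer polymatroid* is
$$X=\{y\in\mathbb Z_+^N: y(S)\le f(S)\text{ for all }S\subseteq N\}.$$
The multi-unit auction is the case $f(S)=m$ for all $S\ne\emptyset$. For $d\in\mathbb Z_+^N$, define
$$g(d)=\max\{y(N):y\in X,\ y\le d\},\qquad \sigma_i(d)=g(m,d_{-i})-g(0,d_{-i}).$$
The number $\sigma_i(d)$ is the supply left for buyer $i$ when the others demand $d_{-i}$. In a multi-unit auction it equals $\max\{0,m-\sum_{j\ne i}d_j\}$.

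We use three standard facts [Edm70]. Here $S_i=\{j:v_j>v_i\}$.

- **(P1)** Every $y\in X$ with $y\le d$ can be increased to some $y'\in X$ with $y'\le d$ and $y'(N)=g(d)$.
- **(P2)** $\sigma_i(d)$ is non-increasing in $d$, and $g(d)=g(0,d_{-i})+\min\{d_i,\sigma_i(d)\}$.
- **(P3)** If the values are distinct, $v\cdot y$ has a unique maximizer over $\{y\in X:y\le d\}$. It is the *greedy allocation*, given by $y_i=g(d_{S_i\cup\{i\}})-g(d_{S_i})=\min\{d_i,\sigma_i(d_{S_i})\}$.

The next two lemmas hold for every $X$. The first is Myerson's identity [Mye81].

**Lemma 1.** *In an admissible mechanism, $u_i(v)=\int_0^{v_i}x_i(s,v_{-i})\,ds$.*

*Proof.* By truthfulness, $u_i(\cdot,v_{-i})$ is a maximum of affine functions and has subgradient $x_i(s,v_{-i})$ at $s$. It tends to $0$ as $s\to0$, because $0\le u_i(s,v_{-i})\le ms$. ∎

**Lemma 2.** *In an admissible mechanism, $x(v)$ maximizes $v\cdot y$ over all $y\in X$ that satisfy $y_i\le (B_i+u_i(v))/v_i$ for every $i$.*

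*Proof.* The allocation $x(v)$ satisfies these bounds because $p_i(v)\le B_i$. Suppose $y$ satisfies them and $v\cdot y>v\cdot x(v)$. The payments $q_i=v_iy_i-u_i(v)$ are within budget. The outcome $(y,q)$ gives every buyer the same utility and gives the seller more, contradicting efficiency. ∎

Thus the allocations at lower reports determine the utilities, and the utilities determine the allocation. We must show that this circular system has only one solution.

## 3 The only efficient and truthful mechanism

Throughout this section $X$ is an integer polymatroid.

**Theorem 1.** *There is a finite union of hyperplanes in the space of pairs $(B,v)$, depending only on $n$ and $m$, with the following property. If $(B,v)$ lies outside it, then every admissible mechanism for the budgets $B$ has the same allocation and payments at $v$ as* CLINCHING.

The mechanism keeps, for each buyer, its units $c_i$, its remaining budget $R_i$, and its demand $d_i$. The demand includes the units already held.

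> **CLINCHING.** All buyers start active, with $d_i=m$ and $R_i=B_i$. Each receives $c_i=\min\{d_i,\sigma_i(d)\}$ units for free. Raise a price $t$ from $0$, pausing whenever an active buyer $i$ has one of two events.
>
> - *Exit:* $t=v_i$. The buyer leaves with $c_i$ units, having paid $B_i-R_i$. Set $d_i=0$.
> - *Cut:* $R_i=(d_i-c_i)t$. Decrease $d_i$ by one.
>
> After each event, every active buyer $j$ raises $c_j$ to $\min\{d_j,\sigma_j(d)\}$, paying $t$ per new unit out of $R_j$.

For identical units this is the auction of [DLN12], who prove that it is admissible. See [HS23] for polymatroids. Our proof does not use its admissibility.

**Generic inputs.** Regard $R=(R_1,\dots,R_n)$ as a vector of linear forms in $(B,v)$, initially equal to $B$. Consider two kinds of steps, with $\ell_j\in\{0,\dots,m\}$ and $\ell\in\{1,\dots,m\}$:

- choose $i$ and subtract $\ell_jv_i$ from each $R_j$;
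- choose $i$ and subtract $\ell_jR_i/\ell$ from each $R_j$ with $j\neq i$.

Let $\mathcal R$ be the finite set of vectors reachable in at most $n(m+1)$ steps, which bounds the number of events. Both steps preserve the linear independence of the forms $R_1,\dots,R_n,v_1,\dots,v_n$.

Call $(B,v)$ *generic* if, for all $R\in\mathcal R$, all $i\neq j$ and all $\ell,\ell'\in\{1,\dots,m\}$,
$$R_i\ne0,\qquad v_i\ne v_j,\qquad R_i/\ell\notin\{v_1,\dots,v_n\},\qquad R_i/\ell\ne R_j/\ell'.$$
By linear independence, these conditions exclude finitely many hyperplanes. From now on $B$ is fixed. If $v$ is generic, then so is $(s,v_{-i})$ for all but finitely many $s$.

### Properties of the CLINCHING Mechanism

For an active buyer, let $W_i(t)=R_i+tc_i$, evaluated in the state at price $t$.

**Lemma 3.** *On a generic input, $R$ stays in $\mathcal R$ and stays positive, and no two events share a price. At a cut of buyer $i$ we have $c_i=\sigma_i(d)$, and the cut changes none of $c_i$, $R_i$ and $g(d)$. For an active buyer, $W_i(t)=B_i+\int_0^tc_i$, and $d_i=\min\{m,\lfloor W_i(t)/t\rfloor\}$ at all prices between events.*

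*Proof.* We use induction over the events, maintaining $c_i=\min\{d_i,\sigma_i(d)\}$ and $R_i\ge(d_i-c_i)t$ for active buyers.

At a cut of $i$ we have $d_i-c_i=R_i/t>0$, so $c_i=\sigma_i(d)\le d_i-1$. Since $\sigma_i$ does not depend on $d_i$, the cut leaves $c_i$ and $R_i$ unchanged. By (P2) it also leaves $g(d)$ unchanged. At any event, the quantities $\sigma_j(d)$ can only increase, so no $c_j$ has to decrease.

Buying at price $t$ does not change $W_j(t)$. This preserves $R_j\ge(d_j-c_j)t\ge0$ and gives the integral formula. The new vector $R$ arises from one of the two steps above, so it lies in $\mathcal R$ and is positive by genericity. The event price has the form $v_i$ or $R_i/\ell$ both before and after the step, so genericity excludes a second event at that price.

Finally, $W_i(t)/t=c_i+R_i/t$ is continuous and decreases strictly from $+\infty$. A cut occurs exactly when it reaches $d_i$, which gives the formula for $d_i$. ∎

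Let $x$ be the allocation rule of an admissible mechanism, and let $x^*$ be that of CLINCHING on generic profiles. Define the *wealth* and the *cap* of buyer $i$ by
$$w_i(t,v)=B_i+\int_0^t x_i(s,v_{-i})\,ds,\qquad k_i(v)=\min\left\{m,\left\lfloor \frac{w_i(v_i,v)}{v_i}\right\rfloor\right\}.$$
Define $w_i^*$ and $k_i^*$ from $x^*$ in the same way. By Lemmas 1 and 2 and (P3), every generic $v$ satisfies
$$x_i(v)=\min\{k_i(v),\ \sigma_i(k(v)_{S_i})\}.\tag{1}$$
In particular, a buyer's allocation depends only on its own cap and the caps of the buyers above it.

**Lemma 4.** *Let $v$ be generic. Then:*

- *(a) $w_i^*(t,v)=W_i(t)$ for $t\le v_i$, and buyer $i$ has utility $w_i^*(v_i,v)-B_i$ in* CLINCHING.
- *(b) Equation (1) holds for $x^*$ and $k^*$.*
- *(c) $\sigma_i(k^*(v)_{S_i})\le\sigma_i(d^i)$, where $d^i$ is the demand vector just before buyer $i$ exits.*

*Proof.* For $s<v_i$, the runs on $v$ and on $(s,v_{-i})$ coincide until price $s$. Hence, for all but finitely many $s$, the number $x_i^*(s,v_{-i})$ is the value of $c_i$ at price $s$. With Lemma 3 this gives (a), and also $k_i^*=d^i_i$.

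Number the buyers so that $v_1>\dots>v_n$, and write $[i]=\{1,\dots,i\}$. We claim that $x^*_{[i]}\in X$ and $x^*([i])=g(d^i)$, where $d^0=0$. This is trivial for $i=0$.

Only cuts occur between the exits of $i$ and $i-1$, so $g(d^{i-1})=g(d^i_{[i-1]})$. Demands never increase, so
$$x^*_{[i-1]}\le k^*_{[i-1]}\le d^i_{[i-1]}.$$
By induction, $x^*_{[i-1]}$ is therefore a feasible vector of maximum size below $d^i_{[i-1]}$. By (P1) it extends to a feasible vector of size $g(d^i)$ below $d^i$, and only coordinate $i$ can grow. By (P2) it grows by $\min\{d^i_i,\sigma_i(d^i)\}=x_i^*$. This proves the claim.

Since $x^*_{[i]}\le k^*_{[i]}\le d^i$, the claim gives $x^*([i])=g(k^*_{[i]})$ for every $i$. So $x^*$ is the greedy allocation for the caps $k^*$, which is (b).

For (c), we have shown that $g(k^*_{[i-1]})=g(d^i_{[i-1]})$ and $k^*_{[i-1]}\le d^i_{[i-1]}$. The inequality now follows from the definition of $\sigma_i$, because $g$ is monotone. ∎

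### Uniqueness of the CLINCHING Mechanism

We compare $x$ with $x^*$ on sets of profiles in which one group of buyers varies and the others stay fixed above or below it.

**Definition 3 (Box).** Partition $N$ into $L$, $H$ and $K$, with $H\ne\emptyset$. Take $0\le a<b\le\infty$, and fix values $z_i<a$ for $i\in L$ and $z_i\ge b$ for $i\in K$. The *box* with these data is the set of generic profiles with $v_i=z_i$ for $i\notin H$ and $v_j\in[a,b)$ for $j\in H$. The buyers in $H$ are *free*.

- The box is *anchored* if each of its profiles has $w_j(a,v)=w_j^*(a,v)$ for all $j\in H$, and $k_i(v)=k_i^*(v)$ for all $i\in K$.
- The box is *settled* if each of its profiles has $x_j(v)=x_j^*(v)$ for all $j\in H$.

In a box that is both anchored and settled, the free buyers also have equal caps under the two mechanisms. This follows by integrating their allocations from $a$ to $v_j$.

We first treat crowded profiles, where all free buyers are just above one price.

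**Lemma 5.** *Fix $L,H,K,z$ and $a$. There is $\varepsilon>0$ such that every anchored box with these data and $b\le a+\varepsilon$ is settled.*

*Proof.* By (1) and Lemma 4(b), it suffices to show that the free buyers have equal caps. If $a=0$, take $\varepsilon=\min_iB_i/m$. Then all their caps equal $m$.

Let $a>0$. Before price $a$, the run of CLINCHING depends only on the values in $L$. So for $j\in H$, the number $\omega_j=w_j^*(a,v)$ is the same for all profiles under consideration. In an anchored box with $b\le a+\varepsilon$, both $w_j(v_j,v)/v_j$ and $w^*_j(v_j,v)/v_j$ lie in the interval
$$\left[\frac{\omega_j}{a+\varepsilon},\ \frac{\omega_j+m\varepsilon}{a}\right].$$
Choose $\varepsilon$ so that, for each $j\in H$, this interval contains no integer other than possibly $\omega_j/a$.

Call $j$ *critical* if $\omega_j/a\in\{1,\dots,m\}$. A buyer that is not critical has the same constant cap under both mechanisms.

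Suppose $j$ is critical, and put $D=\omega_j/a$. By Lemma 3, CLINCHING cuts the demand of $j$ from $D$ to $D-1$ at price $a$, and at that moment $\sigma_j(d)=c_j\le D-1$. Events have distinct prices, so $j$ is the only critical buyer, and no buyer has value $a$.

Fix $v$ in the box. Let $s>a$ be below the next event price in the run on $v$, and such that $v'=(s,v_{-j})$ is generic. Then $v'$ is in the box, and the buyers above $j$ at $v'$ form the set $S=(H\setminus\{j\})\cup K$. Their caps agree under the two mechanisms, since those in $H$ are not critical and the box is anchored. Their demands do not change between prices $a$ and $s$. By (1) and Lemma 4(b),(c),
$$\max\{x_j(v'),\,x_j^*(v')\}\le\sigma_j(k^*(v')_S)\le D-1.$$

Thus, under either mechanism, buyer $j$ receives at most $D-1$ units at almost every report in some interval $(a,a+\delta)$. It receives at most $D$ units at almost every report in $[a,v_j]$, because its cap there is at most $D$. Its wealth at $v_j$ is therefore strictly less than $Da+D(v_j-a)=Dv_j$. By the choice of $\varepsilon$, both of its caps equal $D-1$. ∎

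Lowering the buyers one at a time now reduces every box to crowded ones.

**Lemma 6.** *Every anchored box is settled.*

*Proof.* We use induction on $|H|$. Let $t$ be the supremum of those $t'\in[a,b]$ for which $x_H=x_H^*$ at all profiles of the box with free values in $[a,t')$. The same agreement then holds with free values in $[a,t)$.

Suppose that $t<b$. Take $\varepsilon$ from Lemma 5 for the data $L,H,K,z$ and the left endpoint $t$, and decrease it so that $t+\varepsilon\le b$. For $T\subseteq H$, let $Q_T$ consist of the profiles of the box with
$$v_j\in[t,t+\varepsilon)\ \text{ for }j\in T,\qquad v_j\in[a,t)\ \text{ for }j\in H\setminus T.$$
We show by a second induction, on $|T|$, that $x_H=x_H^*$ on $Q_T$. This holds for $T=\emptyset$. Let $T\neq\emptyset$.

*The buyers in $T$.* Take $v\in Q_T$ and $j\in T$. Lowering $v_j$ to $s\in[a,t)$ gives a profile in $Q_{T\setminus\{j\}}$, for all but finitely many $s$. The two mechanisms agree there, and $w_j(a,v)=w_j^*(a,v)$. Hence $w_j(t,v)=w_j^*(t,v)$.

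Consequently, fixing any values for $H\setminus T$ cuts out of $Q_T$ an anchored box with free set $T$ and interval $[t,t+\varepsilon)$. It is settled by Lemma 5 if $T=H$, and by the induction on $|H|$ otherwise. So the buyers in $T$ have equal allocations and equal caps throughout $Q_T$.

*The buyers in $H\setminus T$.* Suppose $T\ne H$ and $Q_T\ne\emptyset$. Fixing any values for $T$ cuts out of $Q_T$ a box with free set $H\setminus T$, interval $[a,t)$, and upper set $K\cup T$. We have just shown that the caps in $T$ agree, so this box is anchored. It is settled by the induction on $|H|$.

The sets $Q_T$ cover all profiles of the box with free values in $[a,t+\varepsilon)$. This contradicts the choice of $t$. ∎

*Proof (of Theorem 1).* The set of all generic profiles is the box with $H=N$, $a=0$ and $b=\infty$. It is anchored because $w_i(0,v)=B_i=w_i^*(0,v)$. By Lemma 6, $x=x^*$ on it. The utilities then agree by Lemmas 1 and 4(a), and so do the payments. ∎

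## 4 Divisible Goods

With divisible goods the caps are not rounded. Uniqueness then needs neither generic budgets nor a polymatroid.

**Theorem 2.** *Let $X\subseteq[0,m]^N$ be a polytope, and fix any budgets. Any two admissible mechanisms have the same allocation and payments outside a finite union of hyperplanes that depends only on $X$. If $X$ is a polymatroid, such as the simplex of one divisible good, they agree whenever the values are distinct.*

*Proof.* Write $X=\{y:Ay\le b\}$. By Lemma 2, an admissible mechanism solves
$$\max\{v\cdot y:\ Ay\le b,\ y\le k(v)\},\qquad k_i(v)=\min\left\{m,\frac{B_i+u_i(v)}{v_i}\right\}.\tag{2}$$
Each edge of the feasible region is parallel to one of finitely many directions, which depend on $A$ but not on $k$. Call $v$ *regular* if it is orthogonal to none of them. For a polymatroid, call $v$ regular if its coordinates are distinct.

In both cases (2) has a unique solution at every regular $v$. Moreover, a regular profile stays regular under all but finitely many changes of one coordinate.

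We use the sensitivity theorem for linear programs [Sch86, Theorem 10.5]. It gives a constant $\Gamma$, depending only on the constraint matrix, with the following property. If two programs with a common objective have finite optima, and their right-hand sides differ by $\delta$ in the maximum norm, then each optimum of one is within $\Gamma\delta$ of an optimum of the other.

Let $x$ and $x'$ be the allocation rules of two admissible mechanisms. Put $|v|=\sum_iv_i$, and for $\lambda>0$ define
$$\Delta=\sup_{v\text{ regular}}e^{-\lambda|v|}\,\|x(v)-x'(v)\|_\infty\le m.$$
By Lemma 1, every regular $v$ satisfies
$$|u_i(v)-u_i'(v)|\le\int_0^{v_i}\Delta\, e^{\lambda(|v|-v_i+s)}\,ds\le\frac{\Delta e^{\lambda|v|}}{\lambda}.$$
If $v_i\le B_i/m$, both caps of buyer $i$ equal $m$. Otherwise they differ by at most $(m/B_i)\,|u_i(v)-u_i'(v)|$. The sensitivity theorem gives
$$\Delta\le\frac{\Gamma m}{\lambda\min_iB_i}\,\Delta.$$
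For large $\lambda$ this forces $\Delta=0$. The payments agree by Lemma 1. ∎

### Existence beyond Polymatroids

Let $\kappa=3/2$, and let $\rho:[0,1]\to[1,\kappa]$ be non-decreasing. For two buyers, define
$$X_\rho=\left\{y\in\mathbb R_+^2:\ y_1\le1,\ y_2\le\int_{y_1}^1\rho(s)\,ds\right\}.$$
After a change of units, this covers every concave frontier that joins the axes and whose slopes vary by a factor of at most $3/2$.

One example is the polygon given by $y\ge0$, $y_1+y_2\le5/4$ and $3y_1+2y_2\le3$. It has two edges not parallel to an axis, whereas a scaled polymatroid in the plane has at most one.

**Theorem 3.** *For every such $\rho$ and all budgets $B_1,B_2$, the environment $X_\rho$ has an admissible mechanism.*

View $[0,1]$ as a continuum of slices. Slice $s$ is worth $v_1$ to buyer 1 and $v_2\rho(s)$ to buyer 2. We seek thresholds $\alpha,\beta:[0,1]\to[0,\infty]$ that satisfy
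$$C_1(\theta,t)=\int_0^\theta\min\{\alpha(s),t\rho(s)\}\,ds,\qquad \beta(\theta)=\sup\{t\ge0:C_1(\theta,t)\le B_1\},$$
$$C_2(\theta,t)=\int_\theta^1\min\{t,\beta(s)\rho(s)\}\,ds,\qquad \alpha(\theta)=\sup\{t\ge0:C_2(\theta,t)\le B_2\}.$$

The first line maps a non-decreasing $\alpha$ to a non-increasing $\beta$, and the second line maps back. Both maps reverse the pointwise order. Their composition is therefore a monotone map on the complete lattice of non-decreasing functions $[0,1]\to[0,\infty]$. By Tarski's theorem [Tar55] it has a fixed point, and we fix one.

> **SLICES.** Give slice $s$ to buyer 1 if $v_2<\beta(s)$ and $v_1>\min\{\alpha(s),v_2\rho(s)\}$. Give all other slices to buyer 2. The slices of buyer 1 form an initial interval, of length $\theta$. Charge $p_1=C_1(\theta,v_2)$ and $p_2=C_2(\theta,v_1)$.

The bound on the slopes is used only in the next lemma.

**Lemma 7.** *For every $\theta$, at least one of $\alpha(\theta)$ and $\beta(\theta)$ is infinite.*

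*Proof.* Suppose both are finite, and let $r_i(t)=\max\{0,B_i-C_i(\theta,t)\}$. These functions are Lipschitz and non-increasing. The function $r_1$ vanishes from $\beta(\theta)$ onward, and $r_2$ vanishes from $\alpha(\theta)$ onward. Below, $|\cdot|$ denotes Lebesgue measure.

For almost every $t<\beta(\theta)$,
$$-r_1'(t)\le\kappa\,|\{s<\theta:\alpha(s)\ge t\}|.$$
Each such $s$ has $C_2(s,t)\le B_2$. On $[s,\theta]$ we have $\beta\rho\ge\beta(\theta)>t$, so $C_2(s,t)=t(\theta-s)+C_2(\theta,t)$. Hence $\theta-s\le r_2(t)/t$.

For almost every $t<\alpha(\theta)$,
$$-r_2'(t)\le|\{s>\theta:\beta(s)\ge t/\kappa\}|.$$
Each such $s$ has $C_1(s,t/\kappa)\le B_1$. On $[\theta,s]$ we have $\alpha\ge\alpha(\theta)>t$, so the integrand of $C_1(s,t/\kappa)$ is at least $t/\kappa$ there. Hence $s-\theta\le\kappa\, r_1(t/\kappa)/t$.

It follows that, for almost every $t>0$,
$$-t\,r_1'(t)\le\kappa\, r_2(t),\qquad -t\,r_2'(t)\le\kappa\, r_1(t/\kappa).$$
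Put $\mu=\sqrt\kappa$ and $r(t)=r_1(t/\mu)+r_2(t)$. Then $-t\,r'(t)\le\kappa\, r(t/\mu)$. So $h(t)=t^4r(t)$ satisfies, almost everywhere,
$$t\,h'(t)\ge4h(t)-\kappa^3h(t/\mu).\tag{3}$$

Since $r$ is Lipschitz and $r(0)=B_1+B_2>0$, the function $h$ is increasing near $0$. Suppose it is non-decreasing on $[0,\tau]$ for some $\tau>0$. Then $h(\tau)>0$, and the right side of (3) is positive at $\tau$, because $\kappa^3=27/8<4$. By continuity, $h$ keeps increasing beyond $\tau$.

Thus $h$ is positive and non-decreasing on $(0,\infty)$. But $r$ vanishes for large $t$, a contradiction. ∎

*Proof (of Theorem 3).* The allocation of SLICES is the frontier point $x=(\theta,\int_\theta^1\rho)$.

*Truthfulness.* Buyer 1 is offered the slices with $v_2<\beta(s)$ at the prices $\min\{\alpha(s),v_2\rho(s)\}$. It receives exactly those priced below its value. By Lemma 7, slice $s$ goes to buyer 2 if and only if
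$$v_1\le\alpha(s)\qquad\text{and}\qquad v_2\rho(s)\ge\min\{v_1,\beta(s)\rho(s)\}.$$
So buyer 2 is offered the slices with $v_1\le\alpha(s)$ at the prices $\min\{v_1,\beta(s)\rho(s)\}$, and receives exactly those worth their price. Neither buyer influences its own offers, and all prices are non-negative. This gives the first two conditions of Definition 2.

*Budgets.* Every $s<\theta$ has $v_2<\beta(s)$, so $C_1(s,v_2)\le B_1$. Every $s>\theta$ has $v_1\le\alpha(s)$, so $C_2(s,v_1)\le B_2$. Letting $s\to\theta$ gives $p_i\le B_i$.

*Efficiency.* Suppose $(y,q)$ dominates $(x,p)$. Adding the three utilities gives $v\cdot y>v\cdot x$, so $y_1\ne\theta$.

- *Case 1: $y_1>\theta$.* Since $\rho$ is monotone, $v_1>v_2\rho(s)$ for all $s$ slightly above $\theta$. These slices went to buyer 2, so $v_2\ge\beta(s)$ and $C_1(s,v_2)\ge B_1$. Hence $p_1=B_1\ge q_1$. Also $y_2<x_2$, which forces $q_2<p_2$.
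- *Case 2: $y_1<\theta$.* Now $v_1<v_2\rho(s)$ for all $s$ slightly below $\theta$. These slices went to buyer 1, so $v_1>\alpha(s)$ and $C_2(s,v_1)>B_2$. Hence $p_2=B_2\ge q_2$. Also $y_1<x_1$, which forces $q_1<p_1$.

In both cases the seller is worse off, a contradiction. ∎

## 5 Discussion

With known budgets, clinching plays the role that the Vickrey auction plays without them: up to ties, truthfulness and efficiency determine it. A seller who wants different revenue or a different allocation must give up one of the conditions in Definition 2.

Two questions remain. Theorem 1 does not describe all the tie-breaking rules that are admissible on non-generic inputs. Theorem 3 does not classify the environments that admit a mechanism for all budgets, and we have not optimized its constant $3/2$. By Theorem 2, a polytope offers only one candidate, so a classification amounts to deciding when that candidate is truthful and efficient.
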